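\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\renewcommand\vec[1]{\overrightarrow{#1}}
\newcommand\cev[1]{\overleftarrow{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Three Markov dualities by two--site computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuan \cite{K} derived three self--duality theorems for exclusion processes from quantum Schur--Weyl duality. We give short proofs of all three, directly from the jump rates.

(1) For the multi--species ASEP, duality across a bond comes down to whether two dual particles still fit under two particles after a swap.

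(2) For the open ASEP, the same computation handles the bulk, and a one--site version handles the boundary. The argument works for any number $r$ of pairs of species, where \cite{K} has $r=1$.

(3) For the braided ASEP, duality across a bond reduces to the self--duality of a pure death chain on $\{0,\ldots,m\}$, which takes one subtraction to verify.
\end{abstract}

\section{Statement of Results}

\subsection{Description of models}

The lattice is an interval of $\mathbb{Z}$, finite or infinite, and a configuration $\eta$ assigns an integer $\eta_x$ to each site $x$. Empty sites have $\eta_x=0$. We write $\one[\cdot]$ for an indicator, fix $q,Q>0$, and set
$$
\tau=q^2,\qquad \theta=Q^2 .
$$
References to \cite{K} are to the arXiv version. Its Section 1.1 prints the rates $\tau,\theta$ below as $q,Q$, but its examples and proofs use $q^2,Q^2$, as we do.

\subsubsection{Multi--species ASEP}
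Here $\eta_x\in\{0,1,\ldots,n\}$ is the label of the particle at $x$. Adjacent labels $(\eta_x,\eta_{x+1})=(a,b)$ are swapped at rate $\tau^{\one[a>b]}$, and there are no other jumps.

\subsubsection{Multi--species open ASEP}
In this model (see \cite{Buf,K}) the lattice is $\{0,1,\ldots,L\}$ with $L\leq\infty$, and $\eta_x\in\{-r,\ldots,r\}$. Adjacent labels are swapped as above. In addition, the label $\eta_0=a$ changes to $-a$ at rate $\theta^{\one[a<0]}$.

For both models, put
$$
\vec{N}_x^{\geq k}(\eta)=\#\{y>x:\eta_y\geq k\},\qquad
\cev{N}_x^{\leq k}(\eta)=\#\{y<x:\eta_y\leq k\},\qquad
N^{\geq k}(\eta)=\#\{y:\eta_y\geq k\}.
$$

\subsubsection{Braided ASEP}
Now $\eta_x\in\{0,\ldots,m\}$ counts the particles at $x$, and $0<\tau\leq 1$. For integers $u$ and $s\geq0$, let
$$
(u)_s=(1-\tau^{u})(1-\tau^{u-1})\cdots(1-\tau^{u-s+1}),\qquad \binom{u}{s}_\tau=\frac{(u)_s}{(s)_s},
$$
where the binomial is read as a limit if $\tau=1$. Adjacent occupation numbers jump as
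$$
(a,b)\to(b+s,\,a-s)\quad\text{at rate } p_s(a,m-b),\qquad\text{where}\quad
p_s(u,v)=\binom{u}{s}_\tau (v)_s\,\tau^{(u-s)(v-s)} .
$$
For $u,v\geq 0$, the number $p_s(u,v)$ is symmetric in $u,v$ and vanishes if $s>\min(u,v)$. These are the rates of \cite{K} for $(k_1,k_2)\to(l_1,l_2)$, written in terms of $s=k_1-l_2$.

\subsection{Markov duality}

\begin{definition}
A Markov process is \textit{self--dual} with respect to $D$ if
\begin{equation}\label{dual}
\mathbb{E}_\eta[D(\eta(t),\xi)]=\mathbb{E}_\xi[D(\eta,\xi(t))]
\end{equation}
for all initial states $\eta,\xi$ and all $t\geq0$.
\end{definition}

On an infinite lattice we impose the conditions that make the products and exponents below finite. The configuration $\xi$ has finitely many particles. In the first two models, $\eta$ has finitely many positive labels to the right of the origin. In the braided ASEP, $\eta$ has finitely many particles to the left of the origin.

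\subsection{Main Theorems}

\subsubsection{Multi--species ASEP}

\begin{theorem}\label{closed}
For every $n$, the function
$$
D_c(\eta,\xi)=\prod_{x:\,\xi_x>0}\one[\eta_x\geq\xi_x]\,\tau^{-x-\vec{N}_x^{\geq\xi_x}(\eta)}
$$
is a self--duality function for the multi--species ASEP.
\end{theorem}

For $n=1$ this is due to Sch\"utz \cite{Sch}. Multi--species self--duality was obtained from quantum group symmetry by Kuan \cite{KIMRN} and by Belitsky and Sch\"utz \cite{BS}. The proof in \cite{K} uses a two--parameter quantum group and is written out for $n=1$. For one species, proofs without quantum groups appear in \cite{BCS,CGW,PPTWZ}.

\subsubsection{Multi--species open ASEP}

Let $I(a)$ be the set of integers between $0$ and $a$, both included. Define
$$
w_x(\eta,k)=
\begin{cases}
\theta^{-1}\tau^{-x-\vec{N}_x^{\geq k}(\eta)}, & k>0,\\
1,& k=0,\\
\tau^{\,x-\cev{N}_x^{\leq k}(\eta)-N^{\geq -k}(\eta)}, & k<0,
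\end{cases}
\qquad\qquad
\kappa(\xi)=\#\{(x,y):x<y,\ \xi_x\neq0,\ \xi_y>0\}.
$$

\begin{theorem}\label{open}
For every $r$, the function
\begin{equation}\label{Do}
D_o(\eta,\xi)=\tau^{\kappa(\xi)}\prod_x \one[\xi_x\in I(\eta_x)]\,w_x(\eta,\xi_x)
\end{equation}
is a self--duality function for the open ASEP.
\end{theorem}

The case $r=1$ was found in \cite{K}, using a co--ideal subalgebra and a Hecke algebra of type B. We do not know of an earlier statement for $r\geq2$. To compare notation, let $A_k(\eta)$ be the set of sites with label $k$, and let $\vec{N}^k_x$ and $\cev{N}^k_x$ count its elements strictly to the right and left of $x$. When $r=1$, \eqref{Do} reads
\begin{multline*}
\one[A_1(\xi)\subseteq A_1(\eta),\,A_{-1}(\xi)\subseteq A_{-1}(\eta)]
\prod_{x\in A_1(\xi)}Q^{-2}q^{-2x-2\vec{N}_x^1(\eta)}
\prod_{y\in A_{-1}(\xi)}q^{2y-2\cev{N}_y^{-1}(\eta)}\\
\times q^{-2|A_{-1}(\xi)|\,|A_1(\eta)|}\;q^{|A_1(\xi)|(|A_1(\xi)|-1)}\prod_{y\in A_{-1}(\xi)}q^{2\vec{N}_y^1(\xi)} .
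\end{multline*}
This is the function of \cite{K} with one misprint corrected. The statement there has $+2\cev{N}_y^{-1}(\eta)$, while Example 4 there and the intermediate formulas of the proof have the minus sign. The correction is necessary:

\begin{example}
Take $L=2$, $\eta=(0,-1,-1)$ and $\xi=(0,0,-1)$, and let $D^{\pm}$ be the function above with $\pm2\cev{N}_y^{-1}(\eta)$. The only possible jump of $\eta$ does not change $D^\pm(\eta,\xi)$. The only possible jump of $\xi$ changes it from $\tau^{2\pm1}$ to $\tau$. So $D^+$ is not a duality function if $\tau\neq1$.
\end{example}

\subsubsection{Braided ASEP}

\begin{theorem}\label{braided}
For every $m$, the function
$$
D_b(\eta,\xi)=\prod_x\frac{\binom{\eta_x}{\xi_x}_\tau}{\binom{m}{\xi_x}_\tau}\;\tau^{\xi_x\left(-mx+\sum_{y<x}\eta_y\right)}
$$
is a self--duality function for the braided ASEP.
\end{theorem}

The function comes from the work of Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS}. The theorem is proved in \cite{K} by identifying the rates with the action of a fused Hecke algebra, and then applying Schur--Weyl duality and the computation of \cite{CGRS}.

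\section{Background}

\subsection{Local duality}

Each generator is a sum $\cL=\sum_e\cL_e$, where $e$ runs over the bonds $(x,x+1)$ and, for the open ASEP, the boundary. We will prove the relations
\begin{equation}\label{local}
\cL_eD=D\cL_e^T ,
\end{equation}
which say that $\cL_e$ gives the same result on either argument of $D$. Chen, de Gier and Wheeler \cite{CGW} call this local duality. The passage to \eqref{dual} is standard, and is only more than one line on infinite lattices.

\begin{lemma}\label{global}
Let $D$ be $D_c$, $D_o$ or $D_b$. If \eqref{local} holds for every $e$, then \eqref{dual} holds.
\end{lemma}
\begin{proof}
On a finite lattice, summing over $e$ and exponentiating gives $e^{t\cL}D=De^{t\cL^T}$.

On an infinite lattice we use Harris's construction \cite{H}. Let $\lambda$ bound the total jump rate of each $\cL_e$, and update by $\mathrm{Id}+\cL_e/\lambda$ at the rings of independent Poisson clocks of rate $\lambda$. The bonds that do not ring before time $t$ cut the lattice into finite pieces. Let $\eta^M,\xi^M$ be the processes that ignore the clocks outside $[-M,M]$. They are finite chains, so
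$$
\mathbb{E}[D(\eta^M(t),\xi)]=\mathbb{E}[D(\eta,\xi^M(t))].
$$
Since no particle crosses a cut, almost surely these two random variables equal $D(\eta(t),\xi)$ and $D(\eta,\xi(t))$ for all large $M$.

It remains to bound them in $L^2$. Let $A>1$ be a large constant independent of $M$. The exponents in $D(\eta^M(\cdot),\xi)$ change by bounded amounts, and only at rings of the boundary or of a bond touching a particle of $\xi$. So $D(\eta^M(t),\xi)\leq A^{1+R}$, where the number $R$ of these rings is Poisson. Also $D(\eta,\xi^M(t))\leq A^{1+\rho}$, where $\rho$ is the largest distance from the origin to a particle of $\xi^M(t)$. This distance increases by unit steps at rate at most $2\lambda$, so it is dominated by a constant plus a Poisson variable. Poisson variables have all exponential moments, which gives both bounds.
\end{proof}

\subsection{Two $q$--identities}

The following are immediate from the definitions; the second is the $q$--Pascal rule.
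\begin{equation}\label{qid}
(u)_{s+j}=(u)_s\,(u-s)_j,\qquad\qquad
\binom{u}{s}_\tau+\tau^{u+1-s}\binom{u}{s-1}_\tau=\binom{u+1}{s}_\tau .
\end{equation}

\section{Proofs}

By Lemma \ref{global}, only \eqref{local} has to be checked. In the first two models each $\cL_e$ applies an involution, either a swap or a change of sign, and the next lemma treats both. In its applications, $\chi$ records whether $\xi$ fits under $\eta$ at $e$, and $\chi'$ whether it fits after the move.

\begin{lemma}\label{inv}
Let $\cL_ef(\eta)=c(\eta)\big(f(\sigma\eta)-f(\eta)\big)$ for an involution $\sigma$. Let $\chi$ be a $\{0,1\}$--valued function with $\chi(\sigma\eta,\xi)=\chi(\eta,\sigma\xi)=:\chi'(\eta,\xi)$. Suppose that $D=C\chi g$, where $C$ is unchanged when $\sigma$ is applied to either argument, and that whenever $\chi=1$,
\begin{equation}\label{cond}
g=1\ \text{ if }\chi'=1,\qquad\qquad g=c(\eta)=c(\xi)\ \text{ if }\chi'=0 .
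\end{equation}
Then \eqref{local} holds.
\end{lemma}
\begin{proof}
We have $D=C\big(\chi\chi'+\chi(1-\chi')c(\xi)\big)$. Replacing $\eta$ by $\sigma\eta$ exchanges $\chi$ and $\chi'$, so
$$
\cL_eD=C\,c(\eta)\,c(\xi)\,(\chi'-\chi).
$$
The hypotheses are symmetric in $\eta$ and $\xi$, so $D\cL_e^T$ equals the same expression.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}

Formula \eqref{Do} makes sense on any of our lattices. If all labels are nonnegative and $\xi$ has $k$ particles, then $D_o=\theta^{-k}\tau^{k(k-1)/2}D_c$, and $k$ is conserved. So the theorem follows from the next proposition, which allows labels of both signs.

\begin{prop}\label{bulk}
The function $D_o$ satisfies \eqref{local} at every bond $e=(x,x+1)$.
\end{prop}
\begin{proof}
Let $(a,b)$ and $(i,j)$ be the labels of $\eta$ and $\xi$ on the bond, and let $\sigma$ be the swap. Thus $c(\eta)=\tau^{\one[a>b]}$ and $c(\xi)=\tau^{\one[i>j]}$. Take
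$$
\chi=\one[i\in I(a),\ j\in I(b)],\qquad\text{so that}\qquad \chi'=\one[i\in I(b),\ j\in I(a)].
$$

Let $W(k)$ be $w_{x+1}(\eta,k)$ for $k\geq0$ and $w_x(\eta,k)$ for $k<0$. Swapping $a$ and $b$ does not change $W(k)$, and the definition of $w$ gives
$$
w_x(\eta,i)=W(i)\,\tau^{\one[i>\max I(b)]},\qquad w_{x+1}(\eta,j)=W(j)\,\tau^{\one[j<\min I(a)]}.
$$
The product $W(i)W(j)$ and the factors of \eqref{Do} at the other sites are unchanged by either swap. So is $\kappa(\xi)+\one[i>0>j]$, because $\one[i\neq0,\,j>0]+\one[i>0>j]$ is symmetric in $i,j$. Hence $D_o=C\chi g$ with $C$ invariant and
$$
g=\tau^{\one[i>\max I(b)]+\one[j<\min I(a)]-\one[i>0>j]} .
$$

Assume $\chi=1$. Then the first two events in this exponent occur together exactly when $i>0>j$. So $g=\tau$ if
\begin{equation}\label{E}
i>\max I(b)\quad\text{or}\quad j<\min I(a),
\end{equation}
and $g=1$ otherwise. There are three cases.
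\begin{itemize}
\item If $\chi'=1$, then \eqref{E} fails and $g=1$.
\item If \eqref{E} holds, then $a\geq i>\max(b,j)$ or $b\leq j<\min(a,i)$. Either way $a>b$ and $i>j$, so $g=c(\eta)=c(\xi)=\tau$.
\item If $\chi'=0$ and \eqref{E} fails, then $j>\max I(a)$ or $i<\min I(b)$. This is \eqref{E} with the two sites exchanged. So $a<b$ and $i<j$, and $g=c(\eta)=c(\xi)=1$.
\end{itemize}
This is \eqref{cond}, and Lemma \ref{inv} applies.
\end{proof}

\subsection{Proof of Theorem \ref{open}}

Proposition \ref{bulk} leaves only the boundary. Let $a=\eta_0$ and $i=\xi_0$, let $\sigma$ change the sign at site $0$, and take $\chi=\one[i\in I(a)]$. Here $c(\eta)=\theta^{\one[a<0]}$ and $c(\xi)=\theta^{\one[i<0]}$.

For $x>0$, the weight $w_x(\eta,k)$ involves $a$ only if $k<0$, and then through $\one[a\leq k]+\one[a\geq-k]$, which is even in $a$. The number $\kappa(\xi)$ is even in $i$. If $\chi=1$ and $i\neq0$, then $a$ has the sign of $i$, and
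$$
w_0(\eta,i)=\theta^{-1}\tau^{-\vec{N}_0^{\geq|i|}(\eta)}\cdot\theta^{\one[i<0]}.
$$
Hence $D_o=C\chi g$ with $C$ invariant and $g=\theta^{\one[i<0]}$. Assume $\chi=1$. If $i=0$, then $\chi'=1$ and $g=1$. If $i\neq0$, then $\chi'=0$ and $g=c(\eta)=c(\xi)$. So Lemma \ref{inv} applies again.\qed

\subsection{Proof of Theorem \ref{braided}}

Both sides of \eqref{local} are continuous in $\tau$, so we may assume $\tau<1$. Define two matrices indexed by $\{0,\ldots,m\}$. The first is the transition matrix $K$ of the death chain
$$
K(v,v)=\tau^v,\qquad K(v,v-1)=1-\tau^v ,
$$
and the second is the symmetric matrix
$$
F(h,i)=\frac{(m-h)_i}{(m)_i}=\frac{(m)_{h+i}}{(m)_h\,(m)_i}.
$$

\begin{lemma}\label{death}
(a) For $u\geq0$ and $0\leq s\leq v\leq m$, we have $K^u(v,v-s)=p_s(u,v)$.

(b) We have $KF=FK^T$.
\end{lemma}
\begin{proof}
(a) This is clear if $u=0$ or $s=0$. Induct on $u$, using the $q$--Pascal rule:
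\begin{multline*}
\tau^{v-s}p_s(u,v)+(1-\tau^{v-s+1})\,p_{s-1}(u,v)\\
=\left(\binom{u}{s}_\tau+\tau^{u+1-s}\binom{u}{s-1}_\tau\right)(v)_s\,\tau^{(u+1-s)(v-s)}=p_s(u+1,v).
\end{multline*}

(b) The $(h,i)$ entry of $KF-F$ is zero if $h=0$ or $i=0$. Otherwise it is
$$
(1-\tau^h)\big(F(h-1,i)-F(h,i)\big)=(1-\tau^h)(1-\tau^i)\,\tau^{m+1-h-i}\,\frac{(m)_{h+i-1}}{(m)_h\,(m)_i}.
$$
So $KF$ is symmetric, and $KF=(KF)^T=FK^T$.
\end{proof}

The recurrence in (a) also appears in \cite[Section 3.3]{K}, where it serves to match the rates with the fused Hecke algebra. Deducing a duality from a one--site symmetry such as (b) has a precedent in Corwin's treatment of the $q$--Hahn process \cite{C}; see also \cite{Bar}.

Now fix a bond $e$, and let $(a,b)$ and $(i,j)$ be the occupation numbers of $\eta$ and $\xi$ on it. By (a) the rates $p_s(a,m-b)$ sum to $1$, so they form a stochastic matrix $P$ with $\cL_e=P-\mathrm{Id}$. Up to a factor that depends on $a,b,i,j$ only through the conserved sums $a+b$ and $i+j$, the function $D_b$ equals
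$$
d(a,b;i,j)=\frac{(a)_i}{(m)_i}\,\frac{(b)_j}{(m)_j}\,\tau^{-(m-a)j}.
$$
We must show that $Pd=dP^T$. With $h=m-b$, the $(a,b;i,j)$ entries of the two sides are
\begin{align*}
Pd&=\sum_{s=0}^{\min(a,h)}\frac{(a)_s(h)_s}{(s)_s}\,\tau^{(a-s)(h-s)}\cdot F(h-s,i)\,\frac{(a-s)_j}{(m)_j}\,\tau^{-(h-s)j},\\
dP^T&=\sum_{s=0}^{\min(i,m-j)}\frac{(i)_s(m-j)_s}{(s)_s}\,\tau^{(i-s)(m-j-s)}\cdot\frac{(a)_{j+s}}{(m)_{j+s}}\,F(h,i-s)\,\tau^{-(m-a)(i-s)} .
\end{align*}
Put $u=a-j$. By \eqref{qid},
$$
(a)_s(a-s)_j=(a)_{j+s}=(a)_j(u)_s,\qquad (m)_{j+s}=(m)_j(m-j)_s .
$$
If $u<0$, then $(a)_j=0$ and both sums vanish. Otherwise $0\leq u\leq\min(a,m-j)$, and substituting term by term gives
\begin{equation}\label{red}
\begin{aligned}
Pd&=\frac{(a)_j}{(m)_j}\sum_{s=0}^{\min(u,h)}p_s(u,h)\,F(h-s,i)=\frac{(a)_j}{(m)_j}\,\big(K^uF\big)(h,i),\\
dP^T&=\frac{(a)_j}{(m)_j}\sum_{s=0}^{\min(u,i)}p_s(u,i)\,F(h,i-s)=\frac{(a)_j}{(m)_j}\,\big(F(K^T)^u\big)(h,i).
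\end{aligned}
\end{equation}
These are equal by Lemma \ref{death}(b), applied $u$ times.\qed

\section{Appendix}
\subsection{Examples}

These illustrations are not used in the proofs.

\begin{example}
In the open ASEP with $r=2$ and $L=1$, take $\eta=(2,-2)$ and $\xi=(-1,1)$. Only the swap contributes to either side of the duality relation, and
$$
\cL D_o(\eta,\xi)=\tau\,D_o\big((-2,2),\xi\big)=\tau\cdot\theta^{-1}\tau^{-1},\qquad
D_o\cL^T(\eta,\xi)=D_o\big(\eta,(1,-1)\big)=\theta^{-1}.
$$
\end{example}

\begin{example}
In the braided ASEP with $m\geq3$, take $(a,b)=(3,0)$ and $(i,j)=(1,1)$. Then $u=2$ and $h=m$. Since $F(m,0)=1$ and $F(m,1)=0$, the common value in \eqref{red} is
$$
\frac{1-\tau^3}{1-\tau^m}\,K^2(1,0)=\frac{(1-\tau^3)(1-\tau^2)}{1-\tau^m},
$$
in agreement with Example 6 of \cite{K}.
\end{example}

\end{document}
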